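# A short proof of the minimax rate for sparse principal subspace estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vu and Lei determined the minimax rate for estimating a row sparse principal subspace from sub-Gaussian data with a general covariance matrix. We give a short and elementary proof of their theorem, with the same estimator and the same dependence on all parameters. The upper bound follows from one concentration event and a deterministic argument that sorts the rows of the error. It uses no chaining and no peeling, and it holds under weaker conditions. The lower bound follows from one product prior and Jensen's inequality, and it uses no packing sets.

## 1. Introduction

Principal components analysis (PCA) summarizes $n$ observations of $p$ variables by projecting them onto a $d$-dimensional subspace. When $p$ is comparable to $n$ or larger, the leading sample eigenvectors may be far from their population counterparts [Johnstone and Lu (2009)]. Sparsity can restore consistency, and one would like to know the smallest error that it makes possible.

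Vu and Lei (2013), abbreviated VL below, answered this question for subspaces whose orthonormal bases have row norms in an $\ell_q$ ball, $0\le q\le 1$. In the sparse regime the optimal squared error has order

$$R_q\Big(\frac{\sigma^2(d+\log p)}{n}\Big)^{1-q/2},$$

where $R_q$ measures sparsity and $\sigma^2$ depends on the eigenvalues. The rate is attained by sparsity constrained PCA, with no Gaussian or spiked covariance assumption. Their upper bound rests on a theorem of Mendelson (2010) on quadratic empirical processes, its extension in Vu and Lei (2012b), and a peeling argument. Their lower bound applies Fano's method twice, to a packing of sparse vectors and to a packing of the Grassmann manifold.

In this article we prove both bounds without these tools. The only outside results we need are the Bernstein and Hoeffding inequalities and the standard net of a sphere.

We know of no proof other than that of VL for the upper bound at this generality. Vu and Lei (2012a) treated $d=1$, with a less sharp dependence on the parameters. Cai, Ma and Wu (2013) found the optimal rates over weak $\ell_q$ balls in the Gaussian spiked model, using an aggregation estimator and local metric entropy. Cai, Li and Ma (2021) handled general constraints in that model by entropy integrals. For $d=1$ and $q=0$, McRae, Romberg and Davenport (2021) obtained the sharp eigenvalue dependence for a different estimator from deviation bounds on sparse vectors. Wahl (2021) proved lower bounds without packings when there is no sparsity.

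The ingredients of our proof have precedents. From VL we keep the split of the objective into three terms, the row-by-row treatment of the middle term, and the Gaussian family used in the lower bound. Sorting coordinates into blocks comes from compressed sensing [Candès, Romberg and Tao (2006); Foucart and Lai (2009) for $\ell_q$]. Loh and Wainwright (2012) likewise pass from sparse vectors to general ones in bounding a covariance error. Measuring that error relative to the covariance is familiar in eigenspace perturbation [Jirak and Wahl (2020)]. Our prior is a matrix version of the independent blocks prior [Johnstone (2013), Section 8.6], and the information inequality we apply to it follows Zhang (2006); see also Chen, Guntuboyina and Zhang (2016). Our contribution is to show that these devices suffice for the whole theorem.

Section 2 sets up the problem and Section 3 states the results. Section 4 presents the three lemmas on which they rest, and Section 5 comments on their scope. Complete proofs are in Appendices A and B.

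## 2. Subspace estimation

Let $1\le d<p$, and let $X_1,\dots,X_n\in\mathbb R^p$ be i.i.d. with mean $\mu$ and covariance $\Sigma$. The eigenvalues $\lambda_1\ge\dots\ge\lambda_p$ of $\Sigma$ are assumed to satisfy $\lambda_d>\lambda_{d+1}$. The principal subspace $\mathcal S$ is spanned by the first $d$ eigenvectors. We write $V$ for a $p\times d$ orthonormal basis of $\mathcal S$, and put $\Pi=VV^\top$ and $\Pi^\perp=I-\Pi$. The sample covariance is $S_n=n^{-1}\sum_i(X_i-\bar X)(X_i-\bar X)^\top$. For matrices, $\langle A,B\rangle=\operatorname{tr}(A^\top B)$, and $\|\cdot\|$ denotes the Euclidean or operator norm.

### 2.1. Subspace sparsity

For a matrix $U$ with rows $u_j$ and $0<q<2$, let $\|U\|_{2,q}^q=\sum_j\|u_j\|^q$. For $q=0$ this symbol denotes the number of nonzero rows. It takes the same value on all orthonormal bases of a subspace, and that value is at least $d$. We therefore assume $R_q\ge d$.

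### 2.2. Parameter space

We assume $X_i=\mu+\Sigma^{1/2}Z_i$, where the $Z_i$ are i.i.d. with mean zero and identity covariance, and

$$\mathbb E\exp\big(\langle Z_i,z\rangle^2/K^2\big)\le2\qquad\text{for all unit vectors } z.$$

Here $K\ge2$ is a fixed constant, so Gaussian data are allowed. (VL normalize $K$ to one. This has to be read as "$K$ is a constant", because $\mathbb Ee^{\xi^2}\ge e$ whenever $\mathbb E\xi^2=1$.) The effective noise variance is

$$\sigma_d^2=\frac{\lambda_1\lambda_{d+1}}{(\lambda_d-\lambda_{d+1})^2}.$$

For $\sigma>0$, let $\mathcal P_q(\sigma^2,R_q)$ be the set of these distributions with $\sigma_d^2\le\sigma^2$ and $\|V\|_{2,q}^q\le R_q$.

### 2.3. Subspace distance

For $d$-dimensional subspaces $\mathcal E,\mathcal F$ with orthogonal projectors $E,F$, we use the metric

$$\|\sin\Theta(\mathcal E,\mathcal F)\|_F=\tfrac1{\sqrt2}\|E-F\|_F=\|(I-E)F\|_F .$$

Its square equals $d-\operatorname{tr}(EF)$ and is at most $d$.

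### 2.4. Sparse subspace estimator

The estimator of VL is the column span of any solution $\hat V\in\mathbb R^{p\times d}$ of

$$\text{maximize }\operatorname{tr}(U^\top S_nU)\quad\text{subject to}\quad U^\top U=I_d,\quad\|U\|_{2,q}^q\le R_q.\tag{2.1}$$

## 3. Main results

### 3.1. Row sparse lower bound

Following VL, put

$$T=\frac{R_q-d}{(p-d)^{1-q/2}},\qquad\gamma=\frac{(p-d)\sigma^2}{n}.$$

**Theorem 3.1 (Row sparse lower bound).** *Let $0\le q<2$ and $1\le R_q-d\le(p-d)^{1-q/2}$. Suppose that $T^a\le\gamma^{q/2}$ for some $a\in[0,1)$. Then*

$$\inf_{\hat{\mathcal S}}\sup_{\mathcal P_q(\sigma^2,R_q)}\mathbb E\|\sin\Theta(\hat{\mathcal S},\mathcal S)\|_F^2\ \ge\ \frac{1-a}{2^{15}}\,\min\Big\{1,\ (R_q-d)\Big[\frac{\sigma^2}{n}\Big(d+\log\frac1T\Big)\Big]^{1-q/2}\Big\}.$$

This contains Theorems 3.1 and 3.2 of VL. Their Condition 2 implies our restriction on $R_q$. Their Condition 3 is our hypothesis on $a$, which may be taken nonnegative since $T\le1$; for $q=0$ it holds with $a=0$. Their Condition 1 bounds the second entry of the minimum by a constant $M$, so dropping the minimum costs only a factor $\max(1,M)$. Some dependence on $M$ is unavoidable because the loss is bounded, and the factor $1-a$ also appears in their proof.

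### 3.2. Row sparse upper bound

For $x\ge0$ define

$$\rho(x)=R_q\Big(\frac{\sigma^2(d+\log p+x)}{n}\Big)^{1-q/2}.$$

**Theorem 3.2 (Row sparse upper bound).** *There are constants $c_0\in(0,1]$ and $C$, depending only on $K$, with the following property. Let $q\in[0,1]$ and $x\ge0$, and let the distribution of the data belong to $\mathcal P_q(\sigma^2,R_q)$. Suppose that*

$$\log p\le n,\qquad d+x\le c_0n,\qquad\frac{\lambda_d\lambda_{d+1}}{(\lambda_d-\lambda_{d+1})^2}\,\rho(x)\le c_0\sigma^2.\tag{3.1}$$

*Then, with probability at least $1-e^{-x}$, the span $\hat{\mathcal S}$ of every solution of (2.1) satisfies*

$$\|\sin\Theta(\hat{\mathcal S},\mathcal S)\|_F^2\le C\rho(x).$$

The last condition in (3.1) holds throughout the class as soon as $\rho(x)\le c_0$.

The main upper bound of VL, their Theorem 3.4, is stated under four conditions involving unspecified constants $c_1,c_3$ and

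$$\varepsilon_n=\sqrt{2R_q}\,\Big(\frac{d+\log p}{n}\Big)^{1/2-q/4}.$$

The first two are

$$\varepsilon_n\le1,\qquad c_1\sqrt{d/n}\,(\log n)\lambda_1+c_3\varepsilon_n(\log n)^{5/2}\lambda_{d+1}<\tfrac12(\lambda_d-\lambda_{d+1}).\tag{3.2}$$

We do not need the other two.

**Corollary 3.1 (The upper bound of Vu and Lei).** *There are constants $c_1,c_3$, depending only on $K$, such that the following holds. If $q\in[0,1]$, the distribution belongs to $\mathcal P_q(\sigma^2,R_q)$ and (3.2) holds, then with probability at least $1-1/\min(n,p)$ the span of every solution of (2.1) satisfies*

$$\|\sin\Theta(\hat{\mathcal S},\mathcal S)\|_F^2\le2C\,R_q\Big(\frac{\sigma^2(d+\log p)}{n}\Big)^{1-q/2}.$$

The failure probability is smaller than the $4/(n-1)+6(\log n)/n+1/p$ of VL. Since the loss is at most $d$, the expected loss is at most $2C\rho(0)+d/\min(n,p)$, which gives their bound in expectation. The rate matches Theorem 3.1 when $R_q\ge2d$, $\rho(0)$ is bounded and $\log(1/T)$ is of order $\log p$.

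## 4. Sketch of proofs

### 4.1. The lower bound

We write a subspace as the graph of a $(p-d)\times d$ matrix $B$, which removes the orthogonality constraint. The rows of $B$ are divided into $s$ blocks of size $m$. In each block, one random row receives a random sign vector of Euclidean length $\alpha$. The position of the row carries entropy $\log m$, and its signs carry entropy of order $d$. A single prior thus produces both terms of the rate.

**Lemma 4.1 (Block prior).** *Let $0\le q<2$, let $1\le s\le p-d$ be an integer, and put $m=\lfloor(p-d)/s\rfloor$ and $L=d+\log m$. Suppose that $\alpha>0$ satisfies*

$$s\alpha^2\le1,\qquad s\alpha^q\le R_q-d,\qquad\alpha^2\le\frac{\sigma^2L}{16n}.\tag{4.1}$$

*Then the minimax risk in Theorem 3.1 is at least $s\alpha^2/256$.*

### 4.2. The upper bound

For $J\subseteq\{1,\dots,p\}$, let $\mathbb R^J$ be the space of vectors supported on $J$. Probability enters only through the following lemma, which concerns the fixed subspaces $\mathcal S+\mathbb R^J$.

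**Lemma 4.2 (Relative deviations).** *There is a constant $A\ge1$, depending only on $K$, such that the following holds for every $x\ge0$. Put $u_k=(d+x+k\log p)/n$ and $\eta_k=A(\sqrt{u_k}+u_k)$ for $k\ge0$. With probability at least $1-e^{-x}$,*

$$|v^\top(S_n-\Sigma)w|\le\eta_{|J|}\,\|\Sigma^{1/2}v\|\,\|\Sigma^{1/2}w\|\qquad\text{for all }J\text{ and all }v,w\in\mathcal S+\mathbb R^J.\tag{4.2}$$

The rest of the argument is deterministic.

**Lemma 4.3 (Perturbation bound).** *Let $q\in[0,1]$ and $\|V\|_{2,q}^q\le R_q$. Suppose that (4.2) holds with some numbers $0\le\eta_0\le\eta_1\le\cdots$. Let the integer $s\ge1$ and the number $t>0$ satisfy*

$$st^q\ge2R_q,\qquad\lambda_d\eta_0+4\lambda_{d+1}\eta_{2s}\le\tfrac12(\lambda_d-\lambda_{d+1}).\tag{4.3}$$

*If $\hat V$ is feasible for (2.1) and $\operatorname{tr}(\hat V^\top S_n\hat V)\ge\operatorname{tr}(V^\top S_nV)$, then its span satisfies*

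$$\|\sin\Theta(\hat{\mathcal S},\mathcal S)\|_F\le\sqrt s\,\max\{t,\ 8\sigma_d\eta_1\}.$$

The proof considers two cases. Either the error $\Pi^\perp\hat V$ is already as small as claimed, or it is a sum of matrices with at most $s$ nonzero rows whose norms add up to at most twice its own. In the second case (4.2) bounds all three terms of the objective, with $|J|=0$, $|J|=1$ and $|J|\le2s$ respectively. The bounds scale with the size of the error, so there is nothing to peel. They are also relative to $\Sigma$, so each term comes with the right eigenvalues.

## 5. Discussion

Lemma 4.3 does not require $\hat V$ to be a global maximizer. Any feasible point that does as well as $V$ will do. This also yields the column sparse upper bound of VL (their Corollary 3.2). Indeed, if every column of $U$ satisfies $\sum_j|u_{jk}|^q\le R_q$, then $\|U\|_{2,q}^q\le dR_q$. Hence Theorem 3.2 and Corollary 3.1 hold for the column sparse estimator with $dR_q$ in place of $R_q$. We do not revisit their column sparse lower bound or their conjecture about that case.

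The lemma also uses nothing about $S_n$ beyond symmetry and (4.2). It therefore applies to any other covariance estimate with that property. It does not make (2.1) easier to compute.

## Appendix A: Lower bound proofs

### A.1. Proof of Lemma 4.1

*The models.* For $B\in\mathbb R^{(p-d)\times d}$ with $\|B\|_F\le1$, the matrices

$$V_B=\begin{pmatrix}I\\B\end{pmatrix}(I+B^\top B)^{-1/2}\qquad\text{and}\qquad\begin{pmatrix}-B^\top\\I\end{pmatrix}(I+BB^\top)^{-1/2}$$

are orthonormal bases of a $d$-dimensional subspace $\mathcal S_B$ and of its orthogonal complement. Hence

$$\|\sin\Theta(\mathcal S_B,\mathcal S_{B'})\|_F=\big\|(I+BB^\top)^{-1/2}(B'-B)(I+B'^\top B')^{-1/2}\big\|_F.$$

The two outer factors have singular values in $[2^{-1/2},1]$, so

$$\tfrac12\|B-B'\|_F\le\|\sin\Theta(\mathcal S_B,\mathcal S_{B'})\|_F\le\|B-B'\|_F.\tag{A.1}$$

Multiplying by $(I+B^\top B)^{-1/2}$ does not increase row norms, so $\|V_B\|_{2,q}^q\le d+\|B\|_{2,q}^q$.

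Choose $b>0$ with $(1+b)/b^2=\sigma^2$. Let $\Pi_B=V_BV_B^\top$ and $\Sigma_B=I+b\Pi_B$, and let $P_B$ be the law of $n$ independent $\mathcal N(0,\Sigma_B)$ vectors. This model has principal subspace $\mathcal S_B$ and $\sigma_d=\sigma$. All the $\Sigma_B$ have the same determinant, and $\Sigma_0^{-1}=I-\frac b{1+b}\Pi_0$. The Kullback–Leibler divergence is therefore

$$D(P_B\|P_0)=\frac n2\operatorname{tr}\big[\Sigma_0^{-1}(\Sigma_B-\Sigma_0)\big]=\frac{n}{2\sigma^2}\big(d-\operatorname{tr}\Pi_0\Pi_B\big)\le\frac{n\|B\|_F^2}{2\sigma^2},\tag{A.2}$$

where the last step is (A.1).

*The prior.* Fix $s$ disjoint blocks of $m$ rows. Independently in each block, choose one row uniformly and fill it with independent uniform signs times $\alpha/\sqrt d$. Set all other rows of $B$ to zero. Let $\mathcal B$ be the support of this prior. By (4.1), every $B\in\mathcal B$ has $\|B\|_F^2=s\alpha^2\le1$ and $P_B\in\mathcal P_q(\sigma^2,R_q)$.

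Fix $B'\in\mathcal B$, and let $Y$ be the contribution of one block to $\|B-B'\|_F^2/(2\alpha^2)$. If $B$ and $B'$ use different rows of the block, then $Y=1$. With probability $1/m$ they use the same row, and then $Y$ is $2/d$ times a $\mathrm{Binomial}(d,\frac12)$ variable. Since $L\ge d$ and $e^{-L}=e^{-d}/m$,

$$\mathbb Ee^{-LY}\le\frac1m\Big[e^{-d}+\Big(\frac{1+e^{-2}}2\Big)^d\Big]\le\frac1m\Big(e^{-1}+\frac{1+e^{-2}}2\Big)^d\le\frac1m\Big(\frac{15}{16}\Big)^d\le e^{-L/16}.$$

The blocks are independent, so

$$\mathbb E\exp\Big(-\frac{L\|B-B'\|_F^2}{2\alpha^2}\Big)\le e^{-sL/16}.\tag{A.3}$$

*The risk.* Given an estimator $\hat{\mathcal S}$, choose $\hat B\in\mathcal B$ so that $\mathcal S_{\hat B}$ is nearest to $\hat{\mathcal S}$. By (A.1) and the triangle inequality,

$$\|\hat B-B\|_F\le4\|\sin\Theta(\hat{\mathcal S},\mathcal S_B)\|_F.\tag{A.4}$$

Let $P$ be the joint law of $B$ and data drawn from $P_B$. Let $Q$ be the joint law of $B$ and independent data drawn from $P_0$. Put $f=L\|\hat B-B\|_F^2/(2\alpha^2)$. Jensen's inequality gives $\mathbb E_P[-f-\log(dP/dQ)]\le\log\mathbb E_Qe^{-f}$. Under $Q$, the matrix $\hat B$ is independent of $B$, so (A.3) applies conditionally on the data. Together with (A.2) and (4.1), this gives

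$$\mathbb E_Pf\ge-\log\mathbb E_Qe^{-f}-D(P\|Q)\ge\frac{sL}{16}-\frac{ns\alpha^2}{2\sigma^2}\ge\frac{sL}{32}.$$

Thus $\mathbb E_P\|\hat B-B\|_F^2\ge s\alpha^2/16$. By (A.4), the average risk of $\hat{\mathcal S}$ under the prior is at least $s\alpha^2/256$. ∎

### A.2. Proof of Theorem 3.1

Put $r=R_q-d$, $L_0=d+\log(1/T)$ and $t^2=\sigma^2L_0/n$. We apply Lemma 4.1 with

$$s=\max\{1,\lfloor rt^{-q}\rfloor\},\qquad\alpha^2=\min\{1/s,\ (1-a)t^2/64\}.$$

We have $rt^{-q}/(p-d)=T(\gamma L_0)^{-q/2}\le T^{1-a}$, and also $1/(p-d)\le T\le T^{1-a}$. Hence $s/(p-d)\le T^{1-a}\le1$. It follows that $m\ge T^{a-1}/2$ and

$$L\ge d-\log2+(1-a)\log(1/T)\ge(1-a)L_0/4.$$

This gives the third condition in (4.1), and the first holds by the choice of $\alpha$. For the second, if $s=1$ then $s\alpha^q\le1\le r$, and otherwise $s\alpha^q\le st^q\le r$. Finally, $s\ge rt^{-q}/2$, so

$$s\alpha^2\ge\min\{1,\ (1-a)rt^{2-q}/128\}.$$

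Dividing by $256$ proves the theorem. ∎

## Appendix B: Upper bound proofs

### B.1. Proof of Lemma 4.2

We use two textbook facts [Vershynin (2012), Propositions 5.10 and 5.16, Lemmas 5.2 and 5.4].

1. Let $\xi_1,\dots,\xi_n$ be i.i.d. with mean zero, variance one and $\mathbb Ee^{\xi_i^2/K^2}\le2$. There is $A_0=A_0(K)$ such that, for every $y>0$, each of the bounds $|n^{-1}\sum_i(\xi_i^2-1)|\le A_0(\sqrt{y/n}+y/n)$ and $\bar\xi^{\,2}\le A_0y/n$ fails with probability at most $2e^{-y}$.
2. The unit sphere of an $\ell$-dimensional Euclidean space contains a net of at most $9^\ell$ points such that every symmetric operator $M$ on that space satisfies $\|M\|\le2\max_z|z^\top Mz|$, the maximum being over the net.

Let $\tilde S$ be the sample covariance of the $Z_i$, so that $S_n-\Sigma=\Sigma^{1/2}(\tilde S-I)\Sigma^{1/2}$. For a unit vector $z$ and $\xi_i=\langle Z_i,z\rangle$,

$$z^\top(\tilde S-I)z=\frac1n\sum_i(\xi_i^2-1)-\bar\xi^{\,2}.$$

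For each $J$ of size $k$, take a net of the unit sphere of $E_J=\Sigma^{1/2}(\mathcal S+\mathbb R^J)$, a space of dimension at most $d+k$. Apply fact 1 at every point of this net with

$$y_k=x+\log8+(d+k)\log9+k\log(2p)\le6nu_k.$$

The total probability of failure is at most $\sum_{k\ge0}p^k\,9^{d+k}\cdot4e^{-y_k}=e^{-x}$. Outside this event, fact 2 shows that for every $J$ the compression of $\tilde S-I$ to $E_J$ has norm at most $24A_0(\sqrt{u_{|J|}}+u_{|J|})$. Since $\Sigma^{1/2}v$ and $\Sigma^{1/2}w$ lie in $E_J$, this is (4.2). ∎

### B.2. Proof of Lemma 4.3

Write $\hat V=VG+H$, where $G=V^\top\hat V$ and $H=\Pi^\perp\hat V$. Put $\epsilon=\|H\|_F=\|\sin\Theta(\hat{\mathcal S},\mathcal S)\|_F$ and $W=S_n-\Sigma$. We may assume $\epsilon>\sqrt s\,t$, since otherwise there is nothing to prove.

*Sorting the rows.* Let $h_j\in\mathbb R^d$ be the $j$th row of $H=\hat V-VG$. Since $\|G\|\le1$, the norm $\|h_j\|$ is at most the sum of the norms of the $j$th rows of $\hat V$ and $V$. As $q\le1$, this gives $\|H\|_{2,q}^q\le2R_q\le st^q$.

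List the rows in order of decreasing norm, and cut the list into consecutive blocks $J_1,J_2,\dots$ of size $s$ (the last may be smaller). Let $H_k$ agree with $H$ on the rows in $J_k$ and vanish elsewhere. If $q=0$, then $H=H_1$. If $q>0$, put $\beta_k=s^{-1}\sum_{j\in J_k}\|h_j\|^q$. Every row in $J_{k+1}$ has norm at most $\beta_k^{1/q}$, so

$$\sum_{k\ge2}\|H_k\|_F\le\sqrt s\sum_k\beta_k^{1/q}\le\sqrt s\Big(\sum_k\beta_k\Big)^{1/q}\le\sqrt s\,t<\epsilon.$$

In both cases, using Cauchy–Schwarz within each block for the second bound,

$$\sum_k\|H_k\|_F\le2\epsilon,\qquad\sum_j\|h_j\|\le2\sqrt s\,\epsilon.\tag{B.1}$$

*The three terms.* Expanding $\operatorname{tr}(\hat V^\top S_n\hat V)\ge\operatorname{tr}(V^\top S_nV)$ gives

$$\langle V^\top S_nV,\ I-GG^\top\rangle\le2\langle H,S_nVG\rangle+\langle H,S_nH\rangle.\tag{B.2}$$

We bound each term by (4.2). Recall that $\|\Sigma^{1/2}v\|^2$ lies between $\lambda_d\|v\|^2$ and $\lambda_1\|v\|^2$ for $v\in\mathcal S$, and is at most $\lambda_{d+1}\|v\|^2$ for $v\in\mathcal S^\perp$.

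First take $J=\emptyset$. Since $\eta_0\le1/2$ by (4.3), we get $V^\top S_nV\succeq(1-\eta_0)\lambda_dI$. The matrix $I-GG^\top$ is positive semidefinite with trace $d-\|G\|_F^2=\epsilon^2$. Hence

$$\langle V^\top S_nV,\ I-GG^\top\rangle\ge(1-\eta_0)\lambda_d\,\epsilon^2.$$

Next take $J=\{j\}$. The space $\mathcal S+\mathbb R^{\{j\}}$ contains both $\Pi^\perp e_j=e_j-\Pi e_j$ and $VGh_j$. Since $H=\Pi^\perp H$ and $\Pi^\perp\Sigma V=0$, the second bound in (B.1) gives

$$\langle H,S_nVG\rangle=\sum_j(\Pi^\perp e_j)^\top W\,VGh_j\le\eta_1\sqrt{\lambda_1\lambda_{d+1}}\sum_j\|h_j\|\le2\eta_1\sqrt{\lambda_1\lambda_{d+1}s}\;\epsilon.$$

Finally take $J=J_k\cup J_l$. The columns of $\Pi^\perp H_k$ and $\Pi^\perp H_l$ lie in both $\mathcal S^\perp$ and $\mathcal S+\mathbb R^J$. Applying (4.2) column by column, and then Cauchy–Schwarz,

$$\langle\Pi^\perp H_k,\ W\Pi^\perp H_l\rangle\le\eta_{2s}\lambda_{d+1}\|H_k\|_F\|H_l\|_F.$$

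Now $H=\sum_k\Pi^\perp H_k$. Summing over $k$ and $l$ and using the first bound in (B.1),

$$\langle H,S_nH\rangle=\langle H,\Sigma H\rangle+\langle H,WH\rangle\le(1+4\eta_{2s})\lambda_{d+1}\,\epsilon^2.$$

Substituting the three bounds into (B.2) yields

$$\big(\lambda_d-\lambda_{d+1}-\lambda_d\eta_0-4\lambda_{d+1}\eta_{2s}\big)\,\epsilon\le4\eta_1\sqrt{\lambda_1\lambda_{d+1}s}.$$

By (4.3), $\epsilon\le8\sigma_d\eta_1\sqrt s$. ∎

### B.3. Proof of Theorem 3.2

Work on the event (4.2). Put $\tau^2=(d+\log p+x)/n$ and $t=\sigma\tau$, so that $\rho(x)=R_qt^{2-q}$. If $t\ge1$, then $\rho(x)\ge d$ and the bound is trivial. Otherwise let $s=\lceil2R_qt^{-q}\rceil$. Then $st^q\ge2R_q$ and $st^2\le3\rho(x)$.

To check the second part of (4.3), let $\kappa=\lambda_{d+1}/(\lambda_d-\lambda_{d+1})$. The last condition in (3.1) reads $(\kappa+\kappa^2)\rho(x)\le c_0\sigma^2$. Since $u_{2s}\le2s\tau^2\le6\rho(x)/\sigma^2$, both $\kappa u_{2s}$ and $\kappa^2u_{2s}$ are at most $6c_0$. Also $u_0\le c_0$. Therefore

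$$\frac{\lambda_d\eta_0+4\lambda_{d+1}\eta_{2s}}{\lambda_d-\lambda_{d+1}}=(1+\kappa)\eta_0+4\kappa\eta_{2s}\le\eta_0+5\kappa\eta_{2s}\le6A\big(\sqrt{6c_0}+6c_0\big),$$

which is at most $1/2$ if $c_0$ is small enough.

By (3.1), $u_1=\tau^2\le2$, so $\eta_1\le3A\tau$. Lemma 4.3 now gives

$$\|\sin\Theta(\hat{\mathcal S},\mathcal S)\|_F^2\le(24A)^2st^2\le3(24A)^2\rho(x).\qquad∎$$

### B.4. Proof of Corollary 3.1

Take $c_1\ge c_0^{-1/2}$, $c_3\ge c_0^{-2}$ and $x=\log\min(n,p)$. Then $\rho(x)\le2\rho(0)=\sigma^{2-q}\varepsilon_n^2$, so it suffices to verify (3.1).

The inequality $\varepsilon_n\le1$ forces $d+\log p\le n/2$. This gives the first condition, and also $\log n\ge1$.

Since $\lambda_d-\lambda_{d+1}\le\lambda_1$, (3.2) gives $d\log^2n\le n/(4c_1^2)$. Hence $d+x\le2d\log^2n\le c_0n$, which is the second condition.

For the third, let $\kappa$ be as above and put $\nu^2=\kappa+\kappa^2\le\sigma^2$. By (3.2), $\kappa\varepsilon_n\le1/(2c_3)$ and $\varepsilon_n\le1$, so $(\nu\varepsilon_n)^2\le1/c_3$. Consequently,

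$$\frac{\nu^2\rho(x)}{\sigma^2}\le\nu^2\sigma^{-q}\varepsilon_n^2\le(\nu\varepsilon_n)^{2-q}\le c_3^{-1/2}\le c_0.\qquad∎$$

## References

Cai, T. T., Li, H. and Ma, R. (2021). Optimal structured principal subspace estimation: Metric entropy and minimax rates. *J. Mach. Learn. Res.* **22**. arXiv:2002.07624.

Cai, T. T., Ma, Z. and Wu, Y. (2013). Sparse PCA: Optimal rates and adaptive estimation. *Ann. Statist.* **41** 3074–3110.

Candès, E. J., Romberg, J. K. and Tao, T. (2006). Stable signal recovery from incomplete and inaccurate measurements. *Comm. Pure Appl. Math.* **59** 1207–1223.

Chen, X., Guntuboyina, A. and Zhang, Y. (2016). On Bayes risk lower bounds. *J. Mach. Learn. Res.* **17**. arXiv:1410.0503.

Foucart, S. and Lai, M.-J. (2009). Sparsest solutions of underdetermined linear systems via $\ell_q$-minimization for $0<q\le1$. *Appl. Comput. Harmon. Anal.* **26** 395–407.

Jirak, M. and Wahl, M. (2020). Perturbation bounds for eigenspaces under a relative gap condition. *Proc. Amer. Math. Soc.* **148** 479–494.

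Johnstone, I. M. (2013). *Gaussian Estimation: Sequence and Wavelet Models.* Book draft.

Johnstone, I. M. and Lu, A. Y. (2009). On consistency and sparsity for principal components analysis in high dimensions. *J. Amer. Statist. Assoc.* **104** 682–693.

Loh, P.-L. and Wainwright, M. J. (2012). High-dimensional regression with noisy and missing data: Provable guarantees with nonconvexity. *Ann. Statist.* **40** 1637–1664.

McRae, A. D., Romberg, J. and Davenport, M. A. (2021). Optimal convex lifted sparse phase retrieval and PCA with an atomic matrix norm regularizer. arXiv:2111.04652.

Mendelson, S. (2010). Empirical processes with a bounded $\psi_1$ diameter. *Geom. Funct. Anal.* **20** 988–1027.

Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing: Theory and Applications* 210–268. Cambridge Univ. Press.

Vu, V. Q. and Lei, J. (2012a). Minimax rates of estimation for sparse PCA in high dimensions. In *Proc. AISTATS*. arXiv:1202.0786.

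Vu, V. Q. and Lei, J. (2012b). Squared-norm empirical process in Banach space. arXiv:1312.1005.

Vu, V. Q. and Lei, J. (2013). Minimax sparse principal subspace estimation in high dimensions. *Ann. Statist.* **41** 2905–2947.

Wahl, M. (2021). Van Trees inequality, group equivariance, and estimation of principal subspaces. arXiv:2107.08723.

Zhang, T. (2006). Information-theoretic upper and lower bounds for statistical estimation. *IEEE Trans. Inform. Theory* **52** 1307–1321.
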